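\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rp}{\mathcal{R}^{\perp}}
\newcommand{\Ld}{\Lambda}
\newcommand{\nb}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pv}{\mathrm{p.v.}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Critical SQG with non-decaying initial data]
{Global regularity for the critical surface quasi-geostrophic equation
with non-decaying initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical dissipative surface quasi-geostrophic equation on the plane with initial data that have no decay, periodicity or symmetry, and that may grow almost linearly. We construct a global classical solution whenever the oscillation $m(r)$ of the data over distance $r$ satisfies $\int_1^\infty m(r)r^{-2}dr<\infty$. This condition on $m$ is optimal. For Lipschitz data we also prove uniqueness. As an application, we show that every bounded function that is homogeneous of degree zero is the initial value of a self-similar solution.
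\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the critical surface quasi-geostrophic equation (SQG) on the plane:
\begin{equation}\label{SQG}
\begin{cases}
\dt\theta+u\cdot\nb\theta+\Ld\theta=0,\qquad u=\Rp\theta,\\
\theta|_{t=0}=\theta_0,
\end{cases}
\qquad (t,x)\in\R_+\times\R^2 .
\end{equation}
Here $\theta$ is real-valued, and $\Ld=(-\Delta)^{1/2}$ and the rotated Riesz transform $\Rp$ are given by
\[
\Ld f(x)=\frac1{2\pi}\,\pv\!\int\frac{f(x)-f(y)}{|x-y|^3}\,dy,
\qquad
\Rp f=\pv\,K*f,\quad K(z)=\frac{z^\perp}{2\pi|z|^3}.
\]
The equation is invariant under the scaling $\theta\mapsto\theta(\lambda t,\lambda x)$. Global regularity was proved by Kiselev-Nazarov-Volberg \cite{KNV} for periodic data and by Caffarelli-Vasseur \cite{CaV} for data in $L^2(\R^2)$. Other proofs were given in \cite{KN,CV,CTV}.

We ask how far the assumptions at spatial infinity can be removed. We show that global regularity persists for every rate of growth of the oscillation of $\theta_0$ for which the operators in \eqref{SQG} are defined. Subsection \ref{SUB:1} introduces the relevant class of functions and reviews earlier work. The main results are stated in Subsection \ref{SUB:2}.

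\subsection{Non-decaying functions and their velocity fields}\label{SUB:1}

We write $\delta_hf=f(\cdot+h)-f$ and $\jb x=(1+|x|^2)^{1/2}$. The ball of radius $r$ about the origin is $B_r$.

\begin{definition}
For $f\in L^\infty_{\rm loc}(\R^2)$ and $r>0$, set
\[
m_f(r)=\sup_{|h|\le r}\|\delta_hf\|_{L^\infty},\qquad
\tau_f(r)=\int_r^\infty\frac{m_f(s)}{s^2}\,ds,\qquad [f]=\tau_f(1).
\]
Let $X$ be the space of all $f$ with $[f]<\infty$. A function $m:(0,\infty)\to(0,\infty)$ is {\it admissible} if it is non-decreasing and subadditive and
\begin{equation}\label{Dini}
\int_1^\infty\frac{m(r)}{r^2}\,dr<\infty .
\end{equation}
\end{definition}

Since $m_f$ is non-decreasing and subadditive, $f$ lies in $X$ exactly when $m_f\le m$ for some admissible $m$. The space $X$ contains $L^\infty(\R^2)$, the homogeneous H\"older spaces $\dot C^\alpha(\R^2)$ for $0<\alpha<1$, and functions growing like $|x|/(\log|x|)^{1+\eps}$.

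The integral defining $\Rp f$ may diverge at infinity even when $f$ is bounded. For locally Lipschitz $f\in X$, however, the increments of the velocity are well defined, and we set
\begin{equation}\label{U}
U[f](x)=\pv\!\int\big(K(x-y)-K(-y)\big)f(y)\,dy .
\end{equation}
The operator $U$ annihilates constants and commutes with dilations. If $f$ is smooth and either periodic or compactly supported, then $U[f]=\Rp f-\Rp f(0)$.

Fixing the additive constant in the velocity amounts to choosing a frame. Indeed, the first equation of \eqref{SQG} is preserved by
\begin{equation}\label{frame}
(\theta,u)\longmapsto\big(\theta(t,x+b(t)),\ u(t,x+b(t))-b'(t)\big).
\end{equation}
If $b'=u(t,b)$ and $b(0)=0$, the new velocity vanishes at the origin. Thus \eqref{SQG} with $u=U[\theta]$ is the usual equation, as seen from the fluid particle that starts at the origin.

We now recall what is known for non-decaying data. Lazar \cite{L} constructed global weak solutions for bounded data satisfying an oscillation condition, namely $\theta_0\in\Ld^s(H^s_{\rm uloc})$ for suitable $s$. Albritton-Bradshaw \cite{AB} developed a theory of bounded non-decaying solutions, including large self-similar ones. They assume a discrete rotational symmetry, which removes the ambiguity in the velocity. For subcritical dissipation, Ambrose-Aschoff-Cozzi-Kelliher \cite{AACK} obtained global solutions for bounded data under a further hypothesis on the initial velocity. We are not aware of a global regularity theorem for \eqref{SQG} that covers all bounded data, or data growing like a power of $|x|$.

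\subsection{The main results}\label{SUB:2}

\begin{definition}\label{DEF:sol}
A {\it global classical solution} with data $\theta_0\in X$ is a function $\theta$ on $(0,\infty)\times\R^2$ with the following properties.
\begin{itemize}
\item[(a)] The functions $\theta$, $\dt\theta$ and $\nb^k\theta$, $k\ge1$, are continuous, and
$\dt\theta+U[\theta]\cdot\nb\theta+\Ld\theta=0$.
\item[(b)] For each $T>0$, $\theta$ is bounded on $(0,T]\times B_1$, and there is an admissible $m_T$ with $m_{\theta(t)}\le m_T$ for $0<t\le T$.
\item[(c)] $\theta(t)\to\theta_0$ in $L^2_{\rm loc}(\R^2)$ as $t\to0$.
\end{itemize}
We call it a {\it Lipschitz solution} if, in addition, $\nb\theta\in L^\infty(0,T;L^\infty)$ and $\nb U[\theta]\in L^1(0,T;L^\infty)$ for each $T>0$.
\end{definition}

\begin{theorem}\label{THM:1}
\textup{(i)} For every $\theta_0\in X$, there is a global classical solution $\theta$ with data $\theta_0$ such that $\nb^k\theta$ is bounded on $[t_0,T]\times\R^2$ whenever $k\ge1$ and $0<t_0<T$. If $\theta_0$ is bounded, then
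\begin{equation}\label{decay}
\|\theta(t)\|_{L^\infty}\le\|\theta_0\|_{L^\infty},\qquad
\|\nb^k\theta(t)\|_{L^\infty}\le C(k,\|\theta_0\|_{L^\infty})\,t^{-k}
\quad\text{for all } t>0 .
\end{equation}

\noindent
\textup{(ii)} If also $\nb\theta_0\in L^\infty$, then this solution is a Lipschitz solution, and it is the only Lipschitz solution with data $\theta_0$. For admissible $m$ and $L>0$, the map $\theta_0\mapsto\theta$ is continuous from
\[
\mathcal B(m,L)=\{f:\ m_f\le m,\ \|\nb f\|_{L^\infty}\le L\}
\]
to $C([0,\infty)\times\R^2)$, where both spaces carry the topology of locally uniform convergence.
\end{theorem}

Our second result gives self-similar solutions without the rotational symmetry assumed in \cite{AB}. It applies, for example, to arbitrary multiples of $x_1/|x|$.

\begin{theorem}\label{THM:2}
Let $\theta_0\in L^\infty(\R^2)$ be homogeneous of degree zero. Then there is a smooth function $\Theta$, bounded together with all its derivatives, such that $\Theta(x/t)$ is a global classical solution with data $\theta_0$.
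\end{theorem}

\begin{remark}
The condition \eqref{Dini} cannot be weakened; see Appendix \ref{APP}. We do not prove uniqueness for data that are not Lipschitz. Also, our hypothesis controls the oscillation of $\theta_0$ uniformly over the plane. We do not treat data for which one only knows that $|\theta_0(x)|\le m(|x|)$.
\end{remark}

\begin{remark}
The control of small scales in Proposition \ref{PROP:small} adapts known techniques, and for bounded data it suffices for existence. The first-contact argument for a modulus of continuity is due to \cite{KNV}. Time-dependent moduli, and the absorption of part of the velocity by the dissipation, appear in Kiselev \cite{K}; see also \cite{CZV}. The nonlinear lower bounds for $\Ld$ come from Constantin-Vicol \cite{CV} and Constantin-Tarfulea-Vicol \cite{CTV}.

Two further ingredients are needed here. The first is a substitute for the maximum principle. For unbounded data, transport dominates dissipation at large scales. Proposition \ref{PROP:large} controls these scales with no input from the small ones. It loses one logarithm, which is what \eqref{Dini} can absorb. The second is the uniqueness proof, which is in the spirit of Yudovich \cite{Y}. A direct estimate loses two logarithms, one from $\Rp$ and one from the tail of $\Ld$. We use the fact that the latter comes with an additional integration in time.
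\end{remark}

We end the introduction with two elementary estimates.

\begin{lemma}\label{LEM:basic}
\textup{(i)} If $m$ is admissible, then $m(\lambda r)\le(1+\lambda)m(r)$ for $\lambda,r>0$, and $r^{-1}m(r)\log r\to0$ as $r\to\infty$.

\noindent
\textup{(ii)} Let $f\in X$ be Lipschitz, $0<\eps\le1\le\rho$ and $|x|\le\rho$. Then
\begin{equation}\label{Ubound}
|U[f](x)|\le C\bigg(\eps\|\nb f\|_{L^\infty}+\log\frac{4\rho}{\eps}\cdot\sup_{B_{2\rho}}|f|
+\rho\int_{|y|>2\rho}\frac{|f(y)|}{|y|^3}\,dy\bigg).
\end{equation}
\end{lemma}

\begin{proof}
(i) The first claim follows from monotonicity and subadditivity. It gives $m(r)/r\le2m(s)/s$ for $s\le r$. Hence, for $r>1$,
\[
\frac{m(r)\log r}{r}\le4\int_{\sqrt r}^{r}\frac{m(s)}{s^2}\,ds,
\]
and the right-hand side tends to zero.

(ii) For $|y|>2\rho$, we have $|K(x-y)-K(-y)|\le C\rho|y|^{-3}$. On $B_{2\rho}$, we treat the two kernels separately. We use the oddness of $K$ within distance $\eps$ of the singularity, and $|K(z)|\le|z|^{-2}$ elsewhere.
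\end{proof}

\section{Estimates on a torus of arbitrary size}\label{SEC:2}

In this section, all functions of $x$ are smooth and periodic with respect to a square lattice. No constant depends on the period. We use the following result, in which the period is arbitrary by scaling.

\begin{theorem}[\cite{KNV}]\label{THM:KNV}
For smooth periodic $\theta_0$, the problem \eqref{SQG} has a unique global smooth periodic solution.
\end{theorem}

Fix smooth radial functions $\chi,\eta\ge0$ supported in $B_1$, with $\chi\le1$, $\chi=1$ on $B_{1/2}$ and $\int\eta=1$. Put $\eta_r=r^{-2}\eta(\cdot/r)$ and
\[
T_rg=\Rp g-\pv\,\big(\chi(\cdot/r)K\big)*g .
\]
For $r\le\rho$, the size of $K$ gives
\begin{equation}\label{TT}
\|T_rg-T_\rho g\|_{L^\infty}\le C\log\frac{2\rho}{r}\cdot\|g\|_{L^\infty}.
\end{equation}

\begin{lemma}\label{LEM:max}
There is an absolute constant $C_0\ge1$ with the following property. Let $g=\delta_hF$ or $g=h\cdot\nb F$, and let $r>0$. Then
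\begin{equation}\label{far}
\|T_rg\|_{L^\infty}+\|\eta_r*g\|_{L^\infty}\le C_0|h|\,\tau_F(r).
\end{equation}
If $g$ attains its maximum at $x$, then $\Ld g(x)\ge0$ and
\begin{align}
|\Rp g(x)-T_rg(x)|&\le r\,\Ld g(x),\label{near}\\
\max\big\{g(x),|\Rp g(x)|\big\}&\le C_0r\,\Ld g(x)+C_0|h|\,\tau_F(r).\label{both}
\end{align}
\end{lemma}

\begin{proof}
Let $k$ be a first derivative of $\eta_r$ or of $(1-\chi(\cdot/r))K$. Then $\int k=0$ and $|k(z)|\le C(r+|z|)^{-3}$. Since $m_F(r)\le r\tau_F(r)$, we have
\[
\|k*F\|_{L^\infty}\le C\int\frac{m_F(|z|)}{(r+|z|)^3}\,dz\le C\tau_F(r).
\]
This proves \eqref{far} for $g=h\cdot\nb F$. The other case follows by writing $\delta_hF=\int_0^1h\cdot\nb F(\cdot+sh)\,ds$.

At a maximum point, $g(x)-g(x-z)\ge0$ for all $z$. As $K$ is odd and $\chi(z/r)|K(z)|\le r/(2\pi|z|^3)$, we obtain \eqref{near}. Similarly, $\eta_r(z)\le Cr|z|^{-3}$ gives $g(x)-\eta_r*g(x)\le Cr\Ld g(x)$. Together with \eqref{far}, these bounds yield \eqref{both}.
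\end{proof}

Combining \eqref{TT} and \eqref{far}, we also have, for $0<r\le1$,
\begin{equation}\label{log}
\|\nb\Rp F\|_{L^\infty}\le C\Big(r\|\nb^2F\|_{L^\infty}+\log\frac2r\cdot\|\nb F\|_{L^\infty}+[F]\Big).
\end{equation}

Next, we recall the first-contact argument. Let $\theta$ be a periodic solution. Let $\om(t,r)$ be positive, $C^1$, and non-decreasing in $r\ge0$. Suppose that the inequality $\delta_h\theta(t,x)<\om(t,|h|)$, for all $x$ and $h$, holds at some initial time but fails later. By periodicity and the monotonicity of $\om$, we may restrict $(x,h)$ to a compact set. So there is a first time $t$ at which equality holds for some $x$ and some $h\ne0$.

At this contact, $g=\delta_h\theta(t)$ attains its maximum at $x$, and
\[
\|g\|_{L^\infty}=g(x)=\om,\qquad \nb\theta(x+h)=\nb\theta(x)=\partial_r\om\,\frac h{|h|}.
\]
Here and below, $\om$ and its derivatives are evaluated at $(t,|h|)$. Since $\dt g(x)\ge\dt\om$ and $\delta_hu=\Rp g$, the equation gives
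\begin{equation}\label{contact}
\dt\om\le\partial_r\om\,|\Rp g(x)|-\Ld g(x).
\end{equation}
The same holds if the inequality is imposed only for $|h|\le1$, provided that contact cannot occur at $|h|=1$.

\subsection{Large scales}

\begin{proposition}\label{PROP:large}
Let $m$ be admissible and $T>0$. There is $R=R(m,T)\ge2$ such that every periodic solution with $m_{\theta(0)}\le m$ satisfies
\[
m_{\theta(t)}(r)\le11\,m(r+R)\qquad\text{for } r>0,\ 0\le t\le T .
\]
\end{proposition}

\begin{proof}
Take $\varphi\in C_c^\infty((1,2))$ with $\varphi\ge0$ and $\int\varphi=1$, and set $\mu(r)=\int m(rs)\varphi(s)\,ds$. Then $\mu$ is smooth, $m\le\mu\le2m$, and $0\le r\mu'(r)\le C\mu(r)$. Let
\[
\om(t,r)=2e^{t/T}\mu(r+R),\qquad
\sigma(\rho)=\frac{m(\rho)\log(2\rho)}{\rho}+\int_\rho^\infty\frac{m(s)}{s^2}\,ds .
\]
By Lemma \ref{LEM:basic}, $\sigma(\rho)\to0$ as $\rho\to\infty$. We have $\om(t,r)\le11\,m(r+R)$ for $t\le T$, and $\delta_h\theta<\om$ at $t=0$. It remains to exclude a first contact at a time $t\le T$.

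At such a contact, put $\rho=|h|+R$. Note that $m_{\theta(t)}(s)\le22\,m(s)$ for $s\ge R$. We apply \eqref{near} and \eqref{TT} with $r=1$, and \eqref{far} with $r=\rho$, to get
\[
|\Rp g(x)|\le\Ld g(x)+C\om\log(2\rho)+C\rho\,\tau_{\theta(t)}(\rho)
\le\Ld g(x)+C\rho\,\sigma(\rho).
\]
Moreover, $\partial_r\om\le C\om/\rho\le C\sigma(\rho)$. Hence \eqref{contact} implies
\[
\frac{\om}{T}\le\big(C_*\sigma(\rho)-1\big)\Ld g(x)+C_*\sigma(\rho)\,\om
\]
with an absolute constant $C_*$. Since $\Ld g(x)\ge0$, this is impossible once $R$ is so large that
\begin{equation}\label{Rchoice}
C_*\sup_{\rho\ge R}\sigma(\rho)<\min(1,T^{-1}).
\end{equation}
This completes the proof.
\end{proof}

\subsection{Small scales}

Fix an absolute constant $A\ge2$ such that $C_0(2A^{-1/2}+A^{-1})\le\frac12$, and put
\[
\kappa=\frac1{2C_0A},\qquad\nu=\frac\kappa4,\qquad\om_*(s)=\kappa\log(1+\sqrt s).
\]
Then $\om_*(s)\le\kappa\sqrt s$ and
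\begin{equation}\label{omstar}
s\,\om_*'(s)\le\tfrac12\min\big(\kappa,\om_*(s)\big),\qquad
\om_*(\lambda s)\le\sqrt\lambda\,\om_*(s)\quad(\lambda\ge1).
\end{equation}
If $a,H>0$ and $0<\ell\le ae^{-2H/\kappa}$, it follows that
\begin{equation}\label{omlow}
\om_*(a/\ell)>H,\qquad \om_*(r/\ell)\ge Hr/a\quad(0\le r\le a).
\end{equation}

\begin{lemma}\label{LEM:mod}
Let $\theta$ be a periodic solution with $[\theta(t)]\le H$ on $[t_0,t_1]$, where $H\ge1$. Let $0<a\le1/A$, and let $\ell,\xi$ be positive $C^1$ functions on $[t_0,t_1]$ with
\[
\ell\le ae^{-2H/\kappa},\qquad a|\ell'|\le\nu\ell,\qquad|\xi'|\le\nu .
\]
If the inequality
\[
\delta_h\theta(t,x)<\om(t,|h|):=\om_*\Big(\frac{|h|+\xi(t)}{\ell(t)}\Big)
\qquad\text{for all } x\in\R^2,\ |h|\le1
\]
holds at $t=t_0$, then it holds on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Consider a first contact. Since $m_{\theta(t)}(1)\le H$, \eqref{omlow} shows that $0<|h|<a$ and $H|h|\le a\om$. For $|h|\le s\le1$, \eqref{omstar} gives $m_{\theta(t)}(s)\le\om\sqrt{s/|h|}$. Therefore
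\[
C_0|h|\,\tau_{\theta(t)}(A|h|)\le C_0\big(2A^{-1/2}\om+H|h|\big)\le\frac\om2 .
\]
Now \eqref{both} with $r=A|h|$, together with $g(x)=\om$, yields
\[
\max\big\{\om,|\Rp g(x)|\big\}\le\kappa^{-1}|h|\,\Ld g(x).
\]
As $\partial_r\om\le\kappa/(2|h|)$, we deduce from \eqref{contact} that
\[
\dt\om\le-\frac12\Ld g(x)\le-\frac{\kappa\om}{2|h|}.
\]
On the other hand, \eqref{omstar} gives $|\dt\om|\le\frac\om2\big(\frac\nu{|h|}+\frac\nu a\big)\le\frac{\kappa\om}{4|h|}$. This is a contradiction.
\end{proof}

Let $G_k(t)$ be the maximum of $|\partial_e^k\theta(t,x)|$ over all $x$ and all unit vectors $e$. It is comparable to $\|\nb^k\theta(t)\|_{L^\infty}$, and $G_1=\|\nb\theta\|_{L^\infty}$. The function $G_k$ is locally Lipschitz. At almost every time, $G_k'=\dt g(x)$, where $g=\pm\partial_e^k\theta$ and $x$ realize the maximum. We will use the following comparison: if $G'\le-cG^2$ almost everywhere on $\{t\ge t_0:G(t)>G_*\}$, then
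\begin{equation}\label{ODE}
G(t)\le G_*+\min\Big\{G(t_0),\frac1{c(t-t_0)}\Big\}\qquad(t>t_0).
\end{equation}

\begin{lemma}\label{LEM:grad}
Let $B\ge1$. Suppose that, on some time interval, $\tau_{\theta(t)}(r)\le Br^{-1/2}$ for $0<r\le1$. Then $G_1'\le-G_1^2$ at almost every time in this interval at which $G_1\ge16C_0^3B^2$.
\end{lemma}

\begin{proof}
Let $g=\partial_e\theta$ and $x$ realize $G_1$. Apply \eqref{both} with $r=(2C_0B/G_1)^2\le1$. Its last term is at most $G_1/2$, so
\[
\max\big\{G_1,|\Rp g(x)|\big\}\le2C_0r\,\Ld g(x).
\]
Since $2C_0rG_1\le\frac12$ and $\nb g(x)=0$, we get
\[
\dt g(x)\le G_1|\Rp g(x)|-\Ld g(x)\le-\frac12\Ld g(x)\le-\frac{G_1}{4C_0r}\le-G_1^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{PROP:small}
Let $\theta$ be a periodic solution with $[\theta(t)]\le H$ on $[0,T]$, where $H\ge1$.

\noindent
\textup{(i)} For $0<t_0\le t\le T$ and $k\ge1$,
\[
\|\nb\theta(t)\|_{L^\infty}\le\frac{e^{CH}}{\min(t,1)},\qquad
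\|\nb^k\theta(t)\|_{L^\infty}+\|\nb u(t)\|_{L^\infty}\le C(k,H,t_0).
\]

\noindent
\textup{(ii)} If $\|\nb\theta(0)\|_{L^\infty}\le L$, then for $0<t\le T$,
\[
\|\nb\theta(t)\|_{L^\infty}\le C(H,L),\qquad
\|\nb u(t)\|_{L^\infty}\le C(H,L)\log(2+t^{-1}).
\]
\end{proposition}

\begin{proof}
We begin with the gradient. Given $t>0$, let $a=\min(\nu t,1/A)$, $\ell=ae^{-2H/\kappa}$ and $\xi(s)=\nu(t-s)$. At time $s=t-a/\nu$ we have $\xi=a$, so the hypothesis of Lemma \ref{LEM:mod} holds by \eqref{omlow}. Letting $s\uparrow t$, we obtain $m_{\theta(t)}(r)\le\kappa\sqrt{r/\ell}$ for $r\le1$. Hence
\begin{equation}\label{tau}
\tau_{\theta(t)}(r)\le\big(2\kappa\ell^{-1/2}+H\big)r^{-1/2}\qquad(0<r\le1).
\end{equation}
Lemma \ref{LEM:grad} and \eqref{ODE}, applied on $[t/2,t]$, give the first bound in (i).

In case (ii), take $a=\min(1/A,1/L)$ and $\ell=ae^{-2H/\kappa}$, and let $\xi$ be a positive constant. By \eqref{omlow}, Lemma \ref{LEM:mod} applies from time $0$. Letting $\xi\to0$, we obtain \eqref{tau} on all of $[0,T]$. Lemma \ref{LEM:grad} and \eqref{ODE} then give the first bound in (ii).

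Now let $k\ge2$, and suppose that $G_1,\dots,G_{k-1}$ are bounded on some time interval. The constants below depend on these bounds, on $k$ and on $H$. Let $g=\pm\partial_e^k\theta$ and $x$ realize $G_k$. Then $g=\partial_eF$ with $F$ bounded, so $\tau_F(r)\le C/r$. We use \eqref{both} twice, first with $r$ a large multiple of $1/G_k$ and then with $r$ a small constant. This gives
\[
\Ld g(x)\ge cG_k^2,\qquad G_1|\Rp g(x)|\le\tfrac12\Ld g(x)+C .
\]
For $1\le j\le k-1$, we apply \eqref{log} to $F=\partial_e^{j-1}\theta$ with $r=(2+G_k)^{-1}$ and find that $\|\partial_e^ju\|_{L^\infty}\le C\log(2+G_k)$. By the Leibniz rule,
\[
G_k'\le-\tfrac c2G_k^2+C(1+G_k)\log(2+G_k).
\]
Thus \eqref{ODE} applies to $G_k$. Induction on $k$, followed by \eqref{log}, completes the proof of (i). In case (ii) we get $G_2(t)\le C(1+t^{-1})$, and \eqref{log} gives the bound on $\nb u$.
\end{proof}

\section{Global existence and uniqueness}\label{SEC:3}

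We now prove Theorem \ref{THM:1}.

\subsection{Existence}\label{SUB:ex}

Let $\theta_0\in X$, and choose an admissible $m\ge m_{\theta_0}$. Let $p_n:\R\to[-n,n]$ be the $4n$-periodic function equal to $s$ on $[-n,n]$ and to $2n-s$ on $[n,3n]$. The map $\pi_n(x)=(p_n(x_1),p_n(x_2))$ is $1$-Lipschitz. Set
\[
\theta_{0,n}=\eta_{1/n}*\big((\eta_{1/n}*\theta_0)\circ\pi_n\big).
\]
These functions are smooth and periodic. They are locally bounded uniformly in $n$, and they converge to $\theta_0$ in $L^2_{\rm loc}$. The construction does not increase $m_f$, $\|f\|_{L^\infty}$ or $\|\nb f\|_{L^\infty}$.

Take the solution with data $\theta_{0,n}$ given by Theorem \ref{THM:KNV}, and apply \eqref{frame} with $b'=u(t,b)$, $b(0)=0$. We obtain a solution $\theta_n$ with the same data and with velocity $u_n=U[\theta_n]$. The conclusions of Section \ref{SEC:2} are translation invariant, so they hold for $\theta_n$.

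Fix $T>0$. The constants below may depend on $T$ and $\theta_0$, but not on $n$. By Proposition \ref{PROP:large},
\[
m_{\theta_n(t)}\le m_T:=11\,m(\cdot+R)\qquad(0\le t\le T),
\]
and $m_T$ is admissible. Therefore Proposition \ref{PROP:small} applies with $H$ independent of $n$.

Let $c_n(t)=\int\theta_n\eta\,dx$, so that $|\theta_n-c_n|\le m_T(|x|+1)$. Applying \eqref{Ubound} to $\theta_n-c_n$ with $\eps=\min(t,1)$, we see that $|u_n|\le C_\rho\log(2+t^{-1})$ on $B_\rho$. For $\phi\in C_c^\infty(\R^2)$, we have $|\Ld\phi|\le C_\phi\jb x^{-3}$. Hence
\begin{equation}\label{weak}
\Big|\frac d{dt}\int\theta_n\phi\,dx\Big|
=\Big|\int(\theta_n-c_n)(u_n\cdot\nb\phi-\Ld\phi)\,dx\Big|
\le C_\phi\log(2+t^{-1}).
\end{equation}
The choice $\phi=\eta$ shows that $c_n$ is bounded. Consequently,
\begin{equation}\label{growth}
|\theta_n(t,x)|\le C+m_T(|x|+1)\qquad(0\le t\le T).
\end{equation}

Next, let $\phi\ge0$, and let $\psi\in C_c^\infty$ be equal to $1$ near the support of $\phi$. On that support, $\Ld((1-\psi)\theta_n)$ is bounded by \eqref{growth}. We also have the pointwise inequality $2f\Ld f\ge\Ld(f^2)$ of \cite{CC}, which we apply to $f=\psi\theta_n$. It follows that
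\begin{equation}\label{energy}
\frac d{dt}\int\theta_n^2\phi\,dx
\le\int\theta_n^2\,u_n\cdot\nb\phi\,dx-\int(\psi\theta_n)^2\Ld\phi\,dx+C_\phi
\le C_\phi\log(2+t^{-1}).
\end{equation}
Finally, $u_n(t,0)=0$, and $\Ld\theta_n$ equals $\operatorname{curl}u_n$ up to sign. Thus
\begin{equation}\label{time}
|\dt\theta_n(t,x)|\le C\big(1+|x|\,\|\nb\theta_n(t)\|_{L^\infty}\big)\|\nb u_n(t)\|_{L^\infty}.
\end{equation}

By Proposition \ref{PROP:small}, \eqref{growth}, \eqref{time} and a diagonal argument, a subsequence of $\theta_n$ converges to some $\theta$, locally uniformly on $(0,\infty)\times\R^2$ and together with all spatial derivatives. By \eqref{growth} and \eqref{Dini}, the tails of the integrals defining $\Ld\theta_n$ and $U[\theta_n]$ are uniformly small. Hence $\Ld\theta_n\to\Ld\theta$ and $U[\theta_n]\to U[\theta]$ locally uniformly. So $\theta$ satisfies (a) and (b) of Definition \ref{DEF:sol}, and it inherits the bounds of Proposition \ref{PROP:small}.

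The right-hand sides of \eqref{weak} and \eqref{energy} are integrable at $t=0$. Integrating in time and letting $n\to\infty$, we find that $\theta(t)\to\theta_0$ weakly in $L^2_{\rm loc}$ as $t\to0$, and that
\[
\limsup_{t\to0}\int\theta(t)^2\phi\,dx\le\int\theta_0^2\phi\,dx\qquad(\phi\ge0).
\]
This proves (c).

If $\theta_0$ is bounded, the maximum principle gives $\|\theta_n(t)\|_{L^\infty}\le\|\theta_0\|_{L^\infty}$. Every rescaled solution $\theta_n(\lambda t,\lambda x)$ then satisfies the hypothesis of Proposition \ref{PROP:small} with $H=1+2\|\theta_0\|_{L^\infty}$. Evaluating at time $1$ gives \eqref{decay}. This proves Theorem \ref{THM:1}\,(i). If $\nb\theta_0\in L^\infty$, then $\theta$ is a Lipschitz solution by Proposition \ref{PROP:small}\,(ii).

\subsection{Uniqueness}

Let $\theta_1,\theta_2$ be Lipschitz solutions with the same data $\theta_0$, and let $u_j=U[\theta_j]$. By the gradient bound, $\theta_j(t)\to\theta_0$ locally uniformly as $t\to0$. Fix $T>0$ and set
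\[
m(r)=\min(r,1)+\max_{j=1,2}\ \sup_{0\le t\le T}m_{\theta_j(t)}(r).
\]
This function is admissible. By the gradient bound and Lemma \ref{LEM:basic},
\begin{equation}\label{mlip}
\min(r,1)\le m(r),\qquad m(r)\log(e+r)\le Cr .
\end{equation}
Define
\[
w(t)=\sup_x\frac{|u_1(t,x)-u_2(t,x)|}{\jb x},\qquad W(t)=\int_0^tw(s)\,ds .
\]
Since $u_j(t,0)=0$, we have $w\in L^1(0,T)$. We will show that $W\equiv0$.

\smallskip
\noindent
$\bullet$ {\bf Step 1:} A representation formula.

Let $Z_s$ be the planar Cauchy process, whose generator is $-\Ld$, and let $Z_s^*=\sup_{s'\le s}|Z_{s'}|$. The density of $Z_s$ is the Poisson kernel, so L\'evy's maximal inequality gives
\begin{equation}\label{tail}
\mathbb P(Z_s^*>r)\le Cs/r .
\end{equation}
For $0<\eps\le1$ and $s\le T$, it follows that
\begin{equation}\label{moments}
\begin{aligned}
\E\min(Z_s^*,\eps^{-1})&\le1+Cs\log\eps^{-1},\\
\E\big[m(\eps Z_s^*)\mathbf 1_{\{\eps Z_s^*>1\}}\big]&\le C\eps\sum_{k\ge0}2^{-k}m(2^{k+1})\le C\eps .
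\end{aligned}
\end{equation}

Fix $t\in(0,T]$ and $x\in\R^2$. Since $\nb u_j\in L^1_tL^\infty_x$, the equation
\[
Y^j_s=x-\int_0^su_j(t-s',Y^j_{s'})\,ds'+Z_s,\qquad0\le s\le t,
\]
has a unique solution for each path of $Z$. Gronwall's inequality gives
\begin{equation}\label{flow}
|Y^j_s|\le C(|x|+Z_s^*),\qquad
|Y^1_t-Y^2_t|\le C\int_0^tw(t-s)\big(\jb x+Z_s^*\big)\,ds .
\end{equation}
By It\^o's formula for jump processes (see \cite[Chapter 4]{A}) and the equation, $\theta_j(t-s,Y^j_s)$ is a local martingale on $[0,t)$. The compensator of the large jumps is finite by \eqref{Dini}. This local martingale is dominated by $C+Cm(\jb x+Z_t^*)$, which is integrable by \eqref{moments}. Letting $s\uparrow t$, we conclude that
\begin{equation}\label{rep}
\theta_j(t,x)=\E\,\theta_0(Y^j_t).
\end{equation}

\smallskip
\noindent
$\bullet$ {\bf Step 2:} A continuity argument.

Let $\gamma\ge1$, to be chosen below, and let $N\ge e^{\gamma T}$. Put
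\[
\lambda(t)=Ne^{-\gamma t}\ge1,\qquad\eps(t)=e^{-\lambda(t)},
\qquad\text{so that}\qquad\eps'=\gamma\lambda\eps .
\]
The constants in this step do not depend on $\gamma$ or $N$. Suppose that $W\le\eps$ on $[0,t]$. Since $\lambda$ is decreasing,
\begin{equation}\label{gain}
\lambda(t)\int_0^ts\,w(t-s)\,ds=\lambda(t)\int_0^tW(s)\,ds
\le\int_0^t\lambda(s)\eps(s)\,ds\le\eps(t).
\end{equation}
From now on, $\eps$ and $\lambda$ stand for their values at time $t$. By \eqref{flow},
\[
|Y^1_t-Y^2_t|\le C\bigg(\eps\jb x+\int_0^tw(t-s)\min(Z_s^*,\eps^{-1})\,ds
+\eps Z_t^*\mathbf 1_{\{\eps Z_t^*>1\}}\bigg).
\]
We insert this in \eqref{rep}, using the subadditivity of $m$ and, for the middle term, the bound $m(r)\le Cr$. In view of \eqref{moments}, \eqref{gain} and \eqref{mlip}, the difference $f=\theta_1(t)-\theta_2(t)$ satisfies
\begin{equation}\label{diff}
|f(x)|\le C\bigg(m(\eps\jb x)+\int_0^tw(t-s)(1+s\lambda)\,ds+\eps\bigg)
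\le C\,m(\eps\jb x).
\end{equation}

Now apply \eqref{Ubound} with $\rho=\jb x$. Since $\nb f$ is bounded, we obtain
\[
|U[f](x)|\le C\bigg(\eps+m(\eps\rho)\log\frac{4\rho}\eps
+\eps\rho\int_\eps^\infty\frac{m(s)}{s^2}\,ds\bigg).
\]
We have $\log(4\rho/\eps)=2\lambda+\log(4\eps\rho)$. By \eqref{mlip} and \eqref{Dini}, each of the three terms is therefore at most $C\lambda\eps\rho$. In other words,
\[
w(t)\le C_1\lambda(t)\eps(t)\qquad\text{whenever } W\le\eps \text{ on } [0,t].
\]
Choose $\gamma=1+2C_1$. Integrating in time, we see that $W\le\eps$ on $[0,t]$ implies $W\le\eps/2$ on $[0,t]$. As $W$ is continuous and $W(0)=0$, we get $W\le\eps$ on $[0,T]$. Letting $N\to\infty$ gives $W\equiv0$, and then $\theta_1=\theta_2$ by \eqref{flow} and \eqref{rep}.

\subsection{Continuous dependence}

Consider a sequence of data converging in $\mathcal B(m,L)$. By their construction, the corresponding solutions satisfy the bounds of Propositions \ref{PROP:large} and \ref{PROP:small} with uniform constants. By \eqref{time}, they also satisfy
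\[
|\dt\theta(t,x)|\le C_T\jb x\log(2+t^{-1})\qquad(0<t\le T).
\]
Hence they form a precompact set in $C([0,\infty)\times\R^2)$. As in Subsection \ref{SUB:ex}, every limit point is a Lipschitz solution with the limiting data. By uniqueness, the whole sequence converges. This completes the proof of Theorem \ref{THM:1}. \qed

\section{Self-similar solutions}

In this section, we prove Theorem \ref{THM:2}. For a bounded Lipschitz function $f$, let $S_tf$ be the Lipschitz solution with data $f$, evaluated at time $t$. For $\lambda\ge1$, put
\[
\mathcal T_\lambda f=(S_{\lambda-1}f)(\lambda\,\cdot).
\]
Uniqueness and scaling invariance give $\mathcal T_\lambda\mathcal T_{\lambda'}=\mathcal T_{\lambda\lambda'}$. We look for a common fixed point of these maps.

Let $M=\|\theta_0\|_{L^\infty}$. With $A$, $\kappa$ and $\nu$ as in Section \ref{SEC:2}, set
\begin{gather*}
H=2M+1,\qquad a=\min(1/A,\nu),\qquad\ell_0=\tfrac12ae^{-2H/\kappa},\\
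B=1+2\kappa\ell_0^{-1/2},\qquad G_*=16C_0^3B^2 .
\end{gather*}
To keep track of the behavior at infinity, define for $\rho\ge1$
\[
d_\rho(f)=\sup_{q,\phi}\int\big(q(f(\rho x))-q(\theta_0(x))\big)\phi(x)\,dx .
\]
Here $q(s)$ is one of the three convex functions $s$, $-s$, $s^2$, and $\phi$ ranges over the non-negative functions in $C_c^\infty(B_1)$ with $\|\phi\|_{C^2}\le1$. Given a large constant $D$, let $\mathcal K$ be the set of all $f$ such that
\begin{equation}\label{Kset}
\|f\|_{L^\infty}\le M,\quad m_f(r)\le\om_*(r/\ell_0),\quad
\|\nb f\|_{L^\infty}\le2G_*,\quad d_\rho(f)\le D\rho^{-1/2}
\end{equation}
for all $r>0$ and $\rho\ge1$. This set is convex, and it is compact for locally uniform convergence.

\smallskip
\noindent
$\bullet$ {\bf Step 1:} $\mathcal K$ is non-empty for large $D$.

Take $f=\eta_{r_0}*\theta_0$, with $r_0$ so large that $\|\nb f\|_{L^\infty}\le1$. The first three conditions in \eqref{Kset} hold, the second by \eqref{omlow}. Homogeneity and Jensen's inequality give $q(f(\rho\,\cdot))\le\eta_{r_0/\rho}*q(\theta_0)$. Hence $d_\rho(f)\le C(M)/\rho$.

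\smallskip
\noindent
$\bullet$ {\bf Step 2:} $\mathcal T_\lambda\mathcal K\subset\mathcal K$ for large $D$.

It is enough to treat $\lambda=1+t$ with $0\le t\le1$. Let $f\in\mathcal K$ and $\theta(t)=S_tf$. The periodic approximations of $f$ in Subsection \ref{SUB:ex} satisfy the first three conditions in \eqref{Kset}. We apply Lemma \ref{LEM:mod} to the corresponding solutions $\theta_n$, with $\ell(t)=(1+t)\ell_0$ and a constant $\xi>0$, and then let $\xi\to0$. This gives
\[
m_{\theta_n(t)}(r)\le\om_*\Big(\frac r{(1+t)\ell_0}\Big)
\]
for $r\le1$. For $r>1$, the same bound follows from \eqref{omlow} and $|\theta_n|\le M$.

In particular, $\tau_{\theta_n(t)}(r)\le Br^{-1/2}$. By Lemma \ref{LEM:grad}, the function $(1+t)\|\nb\theta_n(t)\|_{L^\infty}$ is non-increasing wherever it exceeds $2G_*$. So it never exceeds $2G_*$. Letting $n\to\infty$, we see that $\mathcal T_\lambda f$ satisfies the first three conditions in \eqref{Kset}.

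By \eqref{Ubound} with $\eps=1$, we have $|U[\theta]|\le C(M)\log(4\rho)$ on $B_\rho$. Moreover, $U[\theta]$ is divergence free, and
\[
\dt q(\theta)+U[\theta]\cdot\nb q(\theta)+\Ld q(\theta)\le0 .
\]
Testing this against $\rho^{-2}\phi(\cdot/\rho)$, we obtain
\[
\frac d{dt}\int q(\theta(t,\rho x))\phi(x)\,dx\le C(M)\frac{\log(4\rho)}\rho\le C_2\rho^{-1/2},
\]
where $C_2$ depends only on $M$. Therefore
\[
d_\rho(\mathcal T_\lambda f)=d_{\lambda\rho}(S_{\lambda-1}f)
\le\big(D\lambda^{-1/2}+C_2(\lambda-1)\big)\rho^{-1/2}.
\]
Since $1-\lambda^{-1/2}\ge(\lambda-1)/4$ on $[1,2]$, the last condition in \eqref{Kset} is preserved when $D\ge4C_2$.

\smallskip
\noindent
$\bullet$ {\bf Step 3:} The fixed point.

By Theorem \ref{THM:1}\,(ii), each $\mathcal T_\lambda$ is continuous on $\mathcal K$. The Schauder-Tychonoff theorem shows that, for $\lambda_j=2^{2^{-j}}$, the set of fixed points of $\mathcal T_{\lambda_j}$ in $\mathcal K$ is non-empty. These sets are compact and decrease with $j$, so they have a common element $\Theta$. Since $\lambda\mapsto\mathcal T_\lambda\Theta$ is continuous, $\mathcal T_\lambda\Theta=\Theta$ for all $\lambda\ge1$. That is,
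\[
S_{t-1}\Theta=\Theta(\cdot/t)\qquad(t\ge1).
\]
By \eqref{decay}, $\Theta$ is smooth with bounded derivatives. By scaling, $\Theta(x/t)$ solves the equation for all $t>0$.

It remains to identify the initial value. The last condition in \eqref{Kset} with $q(s)=\pm s$ shows that $\Theta(\rho\,\cdot)\to\theta_0$ weakly in $L^2(B_1)$ as $\rho\to\infty$. The case $q(s)=s^2$ upgrades this to convergence in $L^2_{\rm loc}(B_1)$. Since $\theta_0$ is homogeneous, the convergence holds in $L^2_{\rm loc}(\R^2)$. This proves Theorem \ref{THM:2}. \qed

\appendix

\section{Sharpness of the condition \eqref{Dini}}\label{APP}

Let $m$ be positive, non-decreasing and subadditive, and suppose that \eqref{Dini} fails. The function $\theta_0(x)=m(|x|)$ satisfies $m_{\theta_0}\le m$, but the integral defining $\Ld\theta_0$ diverges at infinity at every point.

Approximation by bounded data fails as well. For a radial function $f$, the field $U[f]$ is tangent to the circles about the origin, so $U[f]\cdot\nb f=0$. Hence
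\[
\theta_n(t,x)=\frac1{2\pi}\int\frac{t\,\min(\theta_0(y),n)}{(t^2+|x-y|^2)^{3/2}}\,dy
\]
is a global classical solution with data $\min(\theta_0,n)$. By monotone convergence, $\theta_n(t,x)\to\infty$ as $n\to\infty$, for every $t>0$ and every $x$.

When \eqref{Dini} holds, our bounds are explicit. For example, let $m(r)=(1+r)^\alpha$ with $0<\alpha<1$, and let $T\ge2$. Then \eqref{Rchoice} holds with $R=C_\alpha(T\log T)^{1/(1-\alpha)}$. By Propositions \ref{PROP:large} and \ref{PROP:small}, the solution of Theorem \ref{THM:1} with $m_{\theta_0}\le m$ satisfies
\[
[\theta(T)]+\log\big(1+\|\nb\theta(T)\|_{L^\infty}\big)
\le C_\alpha(T\log T)^{\frac\alpha{1-\alpha}}.
\]

\end{document}
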